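\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\title{Rational supersingular points on Atkin--Lehner quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Nakaya's conjectural class number formula for the number of linear
factors of the supersingular polynomial of a Fricke group of genus zero.
It follows from a count of the $\F_p$-rational supersingular points on an
arbitrary Atkin--Lehner quotient of $X_0(N)$, which we carry out for every
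level $N$ prime to $p$.
\end{abstract}

\section{Introduction}

In what follows $p$ is a prime, $k$ is an algebraic closure of $\F_p$, and
$N$ is a positive integer not divisible by $p$. Elliptic curves and their
morphisms are taken over $k$, and $\ker\alpha$ means the group of $k$-points
in the kernel of an isogeny $\alpha$. The letter $\ell$ is reserved for
primes. We write $h(D)$ for the class number of the quadratic order of
discriminant $D<0$, and $h(\sqrt{-n})$ for that of the field
$\Q(\sqrt{-n})$. The number of supersingular $j$-invariants lying in $\F_p$
is called $L(p)$.

For $N$ prime, the \emph{Fricke group} $\Gamma_0^*(N)$ is generated by
$\Gamma_0(N)$ and $\tau\mapsto-1/(N\tau)$. By Ogg~\cite{Ogg} it has genus
zero precisely when $N$ belongs to
\[
\fS=\{2,3,5,7,11,13,17,19,23,29,31,41,47,59,71\},
\]
the set of prime divisors of the order of the Monster. For such $N$ there is
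a Hauptmodul $j_N^*\in q^{-1}+\Z[[q]]$, and there is a polynomial
$R_N\in\Z[X,Y]$ with
\[
R_N\bigl(X,j_N^*(\tau)\bigr)=\bigl(X-j(\tau)\bigr)\bigl(X-j(N\tau)\bigr).
\]
The \emph{supersingular polynomial} $ss_p^{(N*)}\in\F_p[Y]$ is the monic
separable polynomial whose roots are the $y\in k$ satisfying $R_N(j,y)=0$
for some supersingular $j\in k$. One would like to know the number
$L^{(N*)}(p)$ of its linear factors over $\F_p$. Nakaya~\cite{Na} found it
for $N=2,3$ and conjectured a formula for every odd $N\in\fS$
\cite[Conjecture~5]{Na}. We show that this formula is correct.

\begin{theorem}\label{nakaya}
Let $N\in\fS$ be odd and let $p\geq5$. Then
\[
L^{(N*)}(p)=\frac12\Bigl(1+\leg{-p}{N}\Bigr)L(p)
+\frac18\Bigl\{2+\Bigl(1-\leg{-1}{Np}\Bigr)\Bigl(2+\leg{-2}{Np}\Bigr)\Bigr\}
h(\sqrt{-Np}).
\]
\end{theorem}

Neither the genus nor the primality of $N$ is essential. For any $N$, the
supersingular points of $X_0(N)/\F_p$ form the set $\Sigma$ of isomorphism
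classes of pairs $(E,C)$, with $E$ supersingular and $C\subset E(k)$ cyclic
of order $N$. Each divisor $Q$ of $N$ with $\gcd(Q,N/Q)=1$ gives an
\emph{Atkin--Lehner involution}
\[
w_Q(E,C)=\bigl(E/C[Q],\;(E[Q]+C)/C[Q]\bigr).
\]
Let $W$ be a subgroup of the group formed by the $w_Q$, and let $L_W(p)$ be
the number of $\F_p$-rational supersingular points on $X_0(N)/W$. For coprime
integers $n\geq5$ and $M\geq1$ put
\[
\nu(n,M)=\varepsilon\,h(-4n)\prod_{\ell\mid M,\ \ell\neq2}
\Bigl(1+\leg{-n}{\ell}\Bigr),
\]
where $\varepsilon$ depends as follows on $n$ and on the exponent $e$ of $2$
in $M$.
\[
\begin{array}{l|cccc}
 & e=0 & e=1 & e=2 & e\geq3\\ \hline
n\not\equiv3\bmod4 & 1 & 1 & 0 & 0\\
n\equiv3\bmod8 & 4/3 & 2 & 2 & 0\\
n\equiv7\bmod8 & 2 & 4 & 6 & 8
\end{array}
\]

\begin{theorem}\label{main}
For $p\geq5$ and arbitrary $N$ and $W$,
\[
L_W(p)=\frac1{2|W|}\sum_{w_Q\in W}\nu(Qp,N/Q).
\]
\end{theorem}

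Both theorems are proved in Section~2. Section~3 treats the degree of
$ss_p^{(N*)}$ and a symmetry between $N$ and $p$ in the number of its
quadratic factors. The size of $L_W(p)$ is discussed in Section~4, and
Section~5 supplies the formulas for $p=2$ and $p=3$.

Earlier work on the conjecture proceeds one level at a time, through explicit
factorizations of Hasse invariants in the manner of Brillhart and
Morton~\cite{BM}. In this way Morton proved the case $N=5$ in~\cite{Mo5}, and
in~\cite{Mo7} he reduced the case $N=7$ to conjectural formulas for the Tate
normal form with a point of order~$7$. As far as we know, the twelve cases
$N\geq7$ were open. The question of when all supersingular points are
rational is studied in \cite{Ar,Ha,MoF}.

Our proof is short and uses no equations. Its arithmetic input is classical,
namely the theory of Deuring~\cite{De} and Eichler~\cite{Ei}. The
relation between Frobenius and Atkin--Lehner involutions on supersingular
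points goes back to Deligne and Rapoport~\cite{DR} and Ogg~\cite{Ogg}, and
the numbers $\nu(n,M)$ are familiar from the fixed points of these
involutions in characteristic zero (see~\cite{Kl}). For squarefree $N$, the
supersingular curves with an $N$-isogeny to their conjugate were counted by
Chenu and Smith~\cite{CS}; this is essentially the case $Q=N$, $\delta=1$ of
Proposition~\ref{fixed} below. What we add is the count at arbitrary level
and the passage to the quotient curve by an orbit count, which makes it
unnecessary to examine the points with extra symmetry.

\section{Fixed points of a twisted Frobenius}

Unless stated otherwise, $p$ is arbitrary in this section. Frobenius acts on
$\Sigma$ by $F(E,C)=(E^{(p)},\phi(C))$, where $\phi:E\to E^{(p)}$ is the
Frobenius isogeny, and it commutes with every $w_Q$. We write $\fix(\sigma)$
for the number of fixed points of a permutation $\sigma$ of $\Sigma$.

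\begin{lemma}\label{orbits}
Let $\sigma$ be a permutation of $\Sigma$ commuting with $W$. The number of
$\sigma$-stable $W$-orbits in $\Sigma$ is $|W|^{-1}\sum_{w\in W}\fix(\sigma w)$.
\end{lemma}

\begin{proof}
Count the pairs $(x,w)\in\Sigma\times W$ with $\sigma wx=x$. A point $x$
occurs only if its orbit is $\sigma$-stable, and then the elements $w$ that
go with it form a coset of the stabilizer of $x$. So each stable orbit
accounts for $|W|$ pairs.
\end{proof}

Now fix $Q$ with $N=QM$ and $\gcd(Q,M)=1$, fix $\delta\in\{0,1\}$, and put
\[
n=Qp^\delta,\qquad \sigma=F^\delta w_Q .
\]
For a pair $(E,C)$, let $A(E,C)$ be the set of $\alpha\in\End(E)$ of degree
$n$ such that
\[
\ker\alpha=C[Q],\qquad \alpha(E[Q])=C[Q],\qquad \alpha(C[M])=C[M].
\]

\begin{lemma}\label{endo}
\textup{(a)} The set $A(E,C)$ has $|\Aut(E,C)|$ elements if $\sigma$ fixes
the class of $(E,C)$, and is empty otherwise.

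\textup{(b)} If $n\geq5$, then $\alpha\in\End(E)$ lies in $A(E,C)$ if and
only if
\[
\alpha^2=-n,\qquad \ker\alpha=C[Q],\qquad \alpha(C[M])\subseteq C[M].
\]
\end{lemma}

\begin{proof}
(a) Let $\psi:E\to E'$ be the quotient map $E\to E/C[Q]$, followed by the
Frobenius isogeny if $\delta=1$. Then $\sigma(E,C)=(E',C')$ with
$C'=\psi(E[Q])\oplus\psi(C[M])$. An endomorphism of degree $n$ with kernel
$C[Q]$ has inseparable degree $p^\delta$, so it equals $u\psi$ for a unique
isomorphism $u:E'\to E$ (see \cite[II~Cor.~2.12, III~Cor.~4.11]{Si}).
The other two conditions defining $A(E,C)$ say that $u(C')=C$. Thus $A(E,C)$
is in bijection with the set of isomorphisms $(E',C')\to(E,C)$.

(b) Let $\alpha\in A(E,C)$ have trace $t$, so that $t\alpha=\alpha^2+n$.
The right hand side kills $E[Q]$. Since $\alpha(E[Q])$ is cyclic of order
$Q$, it follows that $Q\mid t$. If $\delta=1$, then $\alpha$ and its dual
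$\hat\alpha$ are inseparable, because $p$ divides their degree and $E$ has no
point of order $p$. Hence $t=\alpha+\hat\alpha$ annihilates the invariant
differential, and $p\mid t$. In either case $n\mid t$. As $t^2\leq4n<n^2$, we
get $t=0$ and $\alpha^2=-n$.

Conversely, suppose that $\alpha$ satisfies the conditions in (b). It has
degree $n$, so it is injective on $C[M]$. The group $\alpha(E[Q])$ has order
$Q^2/Q=Q$ and is killed by $\alpha$, so it equals $C[Q]$.
\end{proof}

For $\alpha\in\End(E)\setminus\Z$ we write $\cO_\alpha$ for the imaginary
quadratic order $\Q(\alpha)\cap\End(E)$. It is the centralizer of $\alpha$ in
$\End(E)$.

\begin{lemma}\label{orders}
Let $E$ be supersingular and let $\alpha\in\End(E)$ satisfy $\alpha^2=-n$.
Then $\ker\alpha$ has order $Q$. It is cyclic if and only if either
$\cO_\alpha=\Z[\alpha]$, or $n\equiv3\bmod4$ and
$\cO_\alpha=\Z[(1+\alpha)/2]$.
\end{lemma}

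\begin{proof}
The first statement holds because $\deg\alpha=n$ and $E$ has no point of
order $p$. The kernel fails to be cyclic exactly when it contains $E[\ell]$
for some $\ell\neq p$, that is, when $\alpha/\ell\in\cO_\alpha$ for some
$\ell\neq p$. Note that $\alpha/p\notin\cO_\alpha$, since $p^2\nmid n$. So the
kernel is cyclic if and only if $\alpha$ is not divisible in $\cO_\alpha$ by
any prime. This is the case for the two orders named in the lemma.

In general $\cO_\alpha=\Z+\Z\,(a+\alpha)/f$ with $a\in\Z$ and $f\geq1$.
Taking trace and norm gives $f\mid2a$ and $f^2\mid a^2+n$. A common prime
divisor of $a$ and $f$ divides $\alpha$ in $\cO_\alpha$. If there is none,
then either $f=1$, or $f=2$ with $a$ odd and $n\equiv3\bmod4$.
\end{proof}

\begin{lemma}\label{lines}
Let $\gamma\in\End(E)\setminus\Z$ satisfy $\cO_\gamma=\Z[\gamma]$, and let
$f(x)=x^2-tx+m$ be its minimal polynomial. For $\ell\neq p$ and $e\geq1$, the
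number of $\gamma$-stable cyclic subgroups of $E(k)$ of order $\ell^e$ equals
the number of roots of $f$ in $\Z/\ell^e\Z$.
\end{lemma}

\begin{proof}
If $\gamma$ acted on $E[\ell]$ as an integer $a$, then $(\gamma-a)/\ell$
would lie in $\cO_\gamma$. It therefore does not, and $E[\ell^e]$ has a basis
of the form $P,\gamma P$. For $a\in\Z/\ell^e\Z$, a point $uP+v\gamma P$ is
killed by $\gamma-a$ if and only if $u=(a-t)v$ and $f(a)v=0$. So the kernel
of $\gamma-a$ on $E[\ell^e]$ is cyclic, and it has order $\ell^e$ exactly
when $f(a)=0$. Every stable cyclic subgroup of order $\ell^e$ is such a
kernel, for a unique $a$.
\end{proof}

We shall use the following theorem of Deuring and Eichler (see \cite{Ei},
\cite[\S1]{Gr} or \cite[Ch.~30 and~42]{Vo}). Let $\cO$ be an imaginary
quadratic order of discriminant $D$ whose conductor is prime to $p$. Consider
the pairs $(E,\iota)$, where $E$ is supersingular and $\iota:\cO\to\End(E)$
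is an embedding with $\iota(\cO)=\Q\,\iota(\cO)\cap\End(E)$. The number of
isomorphism classes of such pairs is
\begin{equation}\label{eichler}
\Bigl(1-\leg Dp\Bigr)h(D).
\end{equation}

\begin{proposition}\label{fixed}
Suppose that $n\geq5$, and that $p$ is odd in case $\delta=0$. Then
\[
\fix(F^\delta w_Q)=\frac12\Bigl(1-\leg{-4n}{p}\Bigr)\nu(n,M).
\]
In particular $\fix(Fw_Q)=\frac12\nu(Qp,N/Q)$ whenever $Qp\geq5$.
\end{proposition}

\begin{proof}
We count in two ways the isomorphism classes of triples $(E,C,\alpha)$ with
$E$ supersingular and $\alpha\in A(E,C)$. By Lemmas \ref{endo}(b)
and~\ref{orders}, the order $\cO_\alpha$ has discriminant $-4n$ or $-n$. Since
$n\geq5$, the only automorphisms of $E$ commuting with $\alpha$ are $\pm1$.

If $\sigma$ fixes the class of $(E,C)$, then $\Aut(E,C)$ acts by conjugation
on $A(E,C)$, a set of the same cardinality, and every stabilizer is
$\{\pm1\}$. There are thus two orbits. So the number of classes of triples is
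$2\fix(\sigma)$.

On the other hand, a triple amounts to a pair $(E,\alpha)$ with
$\alpha^2=-n$ and $\ker\alpha$ cyclic, together with an $\alpha$-stable
cyclic subgroup $C[M]$ of order $M$. As $\Aut(E,\alpha)=\{\pm1\}$, different
subgroups give non-isomorphic triples. Under our hypotheses the orders of
Lemma~\ref{orders} have conductor prime to $p$. Writing
$c=1-\bigl(\frac{-4n}p\bigr)$, we see from \eqref{eichler} that there are
$c\,h(-4n)$ classes of pairs with $\cO_\alpha=\Z[\alpha]$. If
$n\equiv3\bmod4$, there are moreover $c\,h(-n)$ classes with
$\cO_\alpha=\Z[\gamma]$, where $\gamma=(1+\alpha)/2$. By
\cite[Cor.~7.28]{Cox}, $h(-n)$ equals $h(-4n)/3$ for $n\equiv3\bmod8$ and
$h(-4n)$ for $n\equiv7\bmod8$.

It remains to count the subgroups, which may be done for each prime power
$\ell^e$ exactly dividing $M$ separately. Note that $\ell\nmid n$. For odd
$\ell$, stability under $\alpha$ and under $\gamma$ are the same condition.
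Lemma~\ref{lines} and Hensel's lemma then give
$1+\bigl(\frac{-n}\ell\bigr)$ subgroups for both kinds of pairs.

Let $\ell=2$. If $\cO_\alpha=\Z[\alpha]$, Lemma~\ref{lines} tells us to count
the roots of $x^2+n$ modulo $2^e$. Suppose instead that
$\cO_\alpha=\Z[\gamma]$. A cyclic group $\langle P\rangle$ of order $2^e$ is
stable under $\alpha=2\gamma-1$ if and only if
$\gamma(2P)\in\langle P\rangle$, that is, if and only if $\langle2P\rangle$
is stable under $\gamma$. For $e=1$ all three subgroups qualify. For
$e\geq2$, each cyclic group of order $2^{e-1}$ lies in two of order $2^e$,
so we obtain twice the number of roots of $x^2-x+(n+1)/4$ modulo $2^{e-1}$.
The resulting numbers of subgroups are these.
\[
\begin{array}{ll|cccc}
\cO_\alpha & & e=0 & e=1 & e=2 & e\geq3\\ \hline
\Z[\alpha] & n\not\equiv3\bmod4 & 1&1&0&0\\
\Z[\alpha] & n\equiv3\bmod8 & 1&1&2&0\\
\Z[\alpha] & n\equiv7\bmod8 & 1&1&2&4\\
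\Z[\gamma] & n\equiv3\bmod8 & 1&3&0&0\\
\Z[\gamma] & n\equiv7\bmod8 & 1&3&4&4
\end{array}
\]
The first row, the second plus one third of the fourth, and the third plus
the fifth are the three rows defining $\varepsilon$. Hence there are
$c\,\nu(n,M)$ classes of triples.
\end{proof}

\begin{lemma}\label{haupt}
For $N\in\fS$, the reduction of $j_N^*$ induces a bijection, compatible with
Frobenius, from $\Sigma/\langle w_N\rangle$ to the set of roots of
$ss_p^{(N*)}$.
\end{lemma}

\begin{proof}
Comparing $q$-expansions shows that $R_N(X,Y)$ is monic of degree $N+1$ in
$Y$. So $j_N^*$ is integral over $\Z[j]$, and it defines a regular function
on the standard model of $Y_0(N)$ over $\Z[1/N]$. This model has good
reduction at $p$ (see~\cite{DR}). The reduction $t$ of $j_N^*$ is defined over
$\F_p$, is invariant under $w_N$, and has a simple pole at $\infty$. As $w_N$
interchanges the two cusps, $t$ has degree $2$ on $X_0(N)/\F_p$. It therefore
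identifies the quotient by $w_N$ with the projective line.

Consequently each $y\in k$ is the value of $t$ on exactly one $w_N$-orbit of
pairs $(E,C)$, with $E$ now any elliptic curve. The roots of $R_N(X,y)$ are
$j(E)$ and $j(E/C)$, and these are both supersingular or both ordinary.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{nakaya}]
The supersingular $k$-points of $X_0(N)/W$ are the $W$-orbits in $\Sigma$,
and the rational ones are the orbits stable under $F$. Theorem~\ref{main}
follows from Lemma~\ref{orbits} with $\sigma=F$ and
Proposition~\ref{fixed}.

For $N=1$ we recover the classical formula $L(p)=\frac12\nu(p,1)$. Now let
$N$ be any odd prime and $W=\{1,w_N\}$. Since
$\nu(p,N)=\bigl(1+\bigl(\frac{-p}N\bigr)\bigr)\nu(p,1)$, we find
\begin{equation}\label{prime}
L_W(p)=\frac12\Bigl(1+\leg{-p}N\Bigr)L(p)+\frac14\nu(Np,1).
\end{equation}
The last term is $h(\sqrt{-Np})$ multiplied by $\frac14$, $1$ or $\frac12$,
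according as $Np\equiv1\bmod4$, $Np\equiv3\bmod8$ or $Np\equiv7\bmod8$. These
are the three values of the coefficient of $h(\sqrt{-Np})$ in
Theorem~\ref{nakaya}. Finally $L^{(N*)}(p)=L_W(p)$ for $N\in\fS$, by
Lemma~\ref{haupt}.
\end{proof}

\section{Quadratic factors of supersingular polynomials}

In this section $N$ and $p$ are distinct primes, both at least $5$, and
$W=\{1,w_N\}$. On a supersingular curve, multiplication by $p$ is the
$p^2$-power Frobenius isogeny followed by an isomorphism, and it preserves
$C$. So $F^2$ is the identity on $\Sigma$. The supersingular points of
$X_0(N)/W$ which are not rational thus form conjugate pairs over $\F_{p^2}$;
let $P(N,p)$ be the number of these pairs. For $N\in\fS$ it is the number of
irreducible quadratic factors of $ss_p^{(N*)}$.

Put $a_m=\bigl(\frac{-1}m\bigr)$ and $b_m=\bigl(\frac{-3}m\bigr)$. Recall
Eichler's class number formulas (\cite{Ei}, \cite[Ch.~30]{Vo}) for the number
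$s(p)$ of supersingular $j$-invariants and for $|\Sigma|$:
\begin{align*}
s(p)&=\frac{p-1}{12}+\frac{1-a_p}4+\frac{1-b_p}3,\\
|\Sigma|&=\frac{(p-1)(N+1)}{12}+\frac{(1-a_p)(1+a_N)}4+\frac{(1-b_p)(1+b_N)}3 .
\end{align*}

\begin{proposition}\label{degree}
The number of supersingular points on $X_0(N)/W$ in characteristic $p$ is
\[
\frac{(p-1)(N+1)}{24}+\frac{(1-a_p)(1+a_N)}8+\frac{(1-b_p)(1+b_N)}6
+\frac12\Bigl(1-\leg{-N}p\Bigr)L(N).
\]
For $N\in\fS$ this is the degree of $ss_p^{(N*)}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{orbits} the number is $\frac12(|\Sigma|+\fix(w_N))$.
Proposition~\ref{fixed} with $\delta=0$ gives
$\fix(w_N)=\frac12\bigl(1-\bigl(\frac{-N}p\bigr)\bigr)\nu(N,1)$, and
$\nu(N,1)=2L(N)$. The last statement follows from Lemma~\ref{haupt}.
\end{proof}

For $N=5$ this formula was conjectured in \cite[Conjecture~6]{Na} and proved
in \cite[\S7]{Mo5}. Next let $P(p)=\frac12(s(p)-L(p))$ be the number of
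conjugate pairs of supersingular $j$-invariants outside $\F_p$. It vanishes
exactly for $p\in\fS$ (see~\cite{Ogg}).

\begin{proposition}\label{recip}
We have $P(N,p)+P(N)=P(p,N)+P(p)$. In particular, if $N$ and $p$ both lie in
$\fS$, then $ss_p^{(N*)}$ and $ss_N^{(p*)}$ have equally many irreducible
quadratic factors.
\end{proposition}

\begin{proof}
Subtracting \eqref{prime} from the formula of Proposition~\ref{degree}, we
obtain
\[
4P(N,p)+4P(N)=|\Sigma|+2s(N)
-\Bigl(1+\leg{-N}p\Bigr)L(N)-\Bigl(1+\leg{-p}N\Bigr)L(p)-\frac12\nu(Np,1).
\]
The right hand side is symmetric in $N$ and $p$, because
\[
|\Sigma|+2s(N)=\frac{Np+N+p-3}{12}+\frac{3-a_p-a_N-a_pa_N}4
+\frac{3-b_p-b_N-b_pb_N}3 .\qedhere
\]
\end{proof}

The numbers $P(N,p)$ with $N,p\in\fS$ are also considered by
Hajouji~\cite{Ha}. As an example, take $\{N,p\}=\{7,11\}$. Here $L(7)=1$,
$L(11)=2$ and $h(\sqrt{-77})=8$. So $ss_7^{(11*)}$ has degree $5$ and three
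linear factors, while $ss_{11}^{(7*)}$ has degree $4$ and two linear factors.
Each has one irreducible quadratic factor.

\section{The size of $L_W(p)$}

We return to arbitrary $N$ and $W$, and keep the assumption $p\geq5$. A look
at the table for $\varepsilon$ shows that $\nu(n,M)\neq0$ exactly when $-n$
is a square modulo $M$. By Theorem~\ref{main}, the curve $X_0(N)/W$ therefore
has a rational supersingular point if and only if $-Qp$ is a square modulo
$N/Q$ for some $w_Q\in W$. This is always so when $w_N\in W$. However, the
rational points make up only a small part of the supersingular locus.

\begin{proposition}
Let $\eta>0$. The following estimates hold with constants depending only on
$\eta$.

\textup{(a)} $L_W(p)\ll(Np)^{1/2+\eta}$, and
$L_W(p)\gg(Np)^{1/2-\eta}$ if $w_N\in W$.

\textup{(b)} The proportion of rational points among the supersingular points
of $X_0(N)/W$ is $\ll(Np)^{-1/2+\eta}$. In particular, there are only
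finitely many triples $(N,W,p)$ for which all of them are rational.
\end{proposition}

\begin{proof}
Let $\omega$ be the number of prime divisors of $N$, so that
$|W|\leq2^\omega\ll N^{\eta/4}$. Each term in Theorem~\ref{main} is at most
$8\cdot2^\omega h(-4Qp)$, and $h(-4n)\ll n^{1/2+\eta/2}$. Hence
$|W|\,L_W(p)\ll(Np)^{1/2+\eta}$, which contains the upper bound in (a). For
the lower bound, keep only the term $Q=N$. It is at least $h(-4Np)$, which is
$\gg(Np)^{1/2-\eta/2}$ by Siegel's theorem~\cite{Sie}.

For (b), recall the mass formula $\sum_E|\Aut(E)|^{-1}=(p-1)/24$
\cite[Cor.~12.4.6]{KM}. Each $E$ has at least $N$ cyclic subgroups of order
$N$, and $-1$ fixes all of them. So $|\Sigma|\geq(p-1)N/12$, and there are at
least $(p-1)N/(12|W|)$ supersingular points on the quotient.
\end{proof}

\section{Characteristics two and three}

For $p=2,3$ the inequality $Qp\geq5$ still holds as soon as $Q>1$. Thus
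Lemma~\ref{orbits} and Proposition~\ref{fixed} give
\[
L_W(p)=\frac1{|W|}\Bigl(\fix(F)+\frac12\sum_{w_Q\in W,\ Q>1}\nu(Qp,N/Q)\Bigr),
\]
and only $\fix(F)$ has to be computed afresh. Write
$r(d)=\prod_{\ell\mid N,\ \ell\neq2}\bigl(1+\bigl(\frac d\ell\bigr)\bigr)$.

\begin{proposition}
If $p=2$, then $\fix(F)=\frac12\bigl(r(-1)+r(-2)\bigr)$. If $p=3$, then
$\fix(F)=r(-3)$ for $8\nmid N$, and $\fix(F)=0$ for $8\mid N$.
\end{proposition}

\begin{proof}
In both characteristics there is a single supersingular curve $E$. Consider
the pairs $(\alpha,C)$, where $\alpha\in\End(E)$ has degree $p$ and $C$ is an
$\alpha$-stable cyclic subgroup of order $N$. A class in $\Sigma$ is
represented by $|\Aut(E)|/|\Aut(E,C)|$ subgroups. So by
Lemma~\ref{endo}(a) with $Q=1$ and $\delta=1$, the number of pairs is
$|\Aut(E)|\cdot\fix(F)$.

For $p=2$, the ring $\End(E)$ is the Hurwitz order and has $24$ units. It
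contains $24$ elements of norm $2$. Twelve have trace $\pm2$ and generate a
copy of $\Z[\sqrt{-1}]$. The other twelve have trace $0$ and generate a copy
of $\Z[\sqrt{-2}]$. These orders are maximal and $N$ is odd, so
Lemma~\ref{lines} yields $12\,r(-1)+12\,r(-2)$ pairs.

For $p=3$ we have $\End(E)=\Z[\zeta]\oplus\Z[\zeta]i$, where $\zeta$ is a
primitive cube root of unity, $i^2=-1$ and $i\zeta=\zeta^2i$. There are $12$
units. The elements of norm $3$ are $b$ and $bi$, where $b$ runs over the six
elements of norm $3$ in $\Z[\zeta]$. For each of them the odd part of $C$ can
be chosen in $r(-3)$ ways. Let $2^e$ be the exact power of $2$ dividing $N$.
Counting as in the proof of Proposition~\ref{fixed}, we find the following
numbers of choices for the $2$-part of $C$.
\[
\begin{array}{llc|cccc}
\alpha & \cO_\alpha & \text{number} & e=0&e=1&e=2&e\geq3\\ \hline
bi & \Z[\alpha] & 6 & 1&1&2&0\\
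\pm\sqrt{-3} & \Z[(1+\alpha)/2] & 2 & 1&3&0&0\\
(\pm3\pm\sqrt{-3})/2 & \Z[\alpha] & 4 & 1&0&0&0
\end{array}
\]
The total is $12$ for $e\leq2$ and $0$ for $e\geq3$.
\end{proof}

\end{document}
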